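\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}
\title{The multicolor Ramsey number of the loose triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $R_k$ be the least $N$ such that every $k$-coloring of the triples of an
$N$-set contains a monochromatic loose triangle. The known bounds are
$k+5\le R_k\le3k$, and the lower one has been conjectured to be exact. We prove
that $R_k=ck+o(k)$ for a constant $c$ with $11/6\le c\le2$. Thus the conjecture
is false, and neither known bound has the correct leading coefficient. The upper
bound rests on a sharp extremal inequality: a triple system on $n$ vertices with
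no loose triangle and maximum degree $\Delta\ge n^2/6$ has at most
$n^2/4+\Delta/2+o(n^2)$ edges. The exact value of $c$ remains open.
\end{abstract}

\section{Introduction}
Gy\'arf\'as and Raeisi~\cite{GR} studied the multicolor Ramsey number of the
\emph{loose triangle}, the triple system with edges $abc$, $cde$ and $efa$ on
six vertices. Writing $R_k$ for its Ramsey number in $k$ colors, they proved that
\[
 k+5\le R_k\le3k\qquad(k\ge3).
\]
The lower bound uses $k-1$ stars and one complete system on five vertices. It is
exact for $k=2$ and $k=3$, and $k+5$ has been the conjectured value in general.
The upper bound follows from the Tur\'an number $\binom{n-1}2$, found by Frankl
and F\"uredi~\cite{FF} for large $n$ and by Cs\'ak\'any and Kahn~\cite{CK} for
$n\ge6$.

Axenovich, Gy\'arf\'as, Liu and Mubayi~\cite{AGLM} showed that the bound given by
the Tur\'an number is asymptotically correct for several other small triple
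systems, and recorded the gap for the loose triangle. For the loose path with
three edges, \L uczak and Polcyn~\cite{LP} and Bohman and Zhu~\cite{BZ} improved
the Tur\'an bound by describing each color class through its stars and its pairs
of large codegree. We know of no published improvement of either bound for the
triangle. Does the conjecture hold, and if not, is the Tur\'an bound correct?
Theorem~\ref{thm:bounds} answers both questions in the negative.

A \emph{$3$-graph} is a triple system, and $e(H)$ is its number of edges. We
write $uv$ and $uvw$ for $\{u,v\}$ and $\{u,v,w\}$, and $[q]$ for
$\{1,\ldots,q\}$. The \emph{degree} of a vertex and the \emph{codegree} of a pair
count the edges containing them. From now on \emph{triangle} means loose
triangle. Its three vertices of degree two form its \emph{core}, and the three
pairs in the core are its \emph{sides}. A coloring of triples is \emph{valid} if
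it has no monochromatic triangle. Let $f(N)$ be the least number of colors in a
valid coloring of all triples of $[N]$. Then $f$ is nondecreasing, and $R_k-1$ is
the largest $N$ with $f(N)\le k$.

In the path problem, the large stars of one color are disjoint. In a
triangle-free system they may overlap, and there are also systems with about
$n^2/4$ edges and no vertex of quadratic degree. The first theorem bounds what
these structures achieve together. Its proof moves the weight of each edge onto
pairs, following the weight method of~\cite{FF}.

\begin{theorem}\label{thm:degree}
If $H$ is a triangle-free $3$-graph on $n$ vertices with maximum degree at most
$\Delta$, then
\[
 e(H)\le\frac{n^2}4+\frac12\max\Bigl\{\Delta,\frac{n^2}6\Bigr\}+o(n^2),
\]
uniformly in $H$ and $\Delta$. The bound is sharp up to the error term whenever
$n^2/6\le\Delta\le\binom{n-1}2$.
\end{theorem}

To apply this to a coloring, we need to discount the centers of large stars in
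all colors at once. Brouwer's fixed point theorem supplies vertex weights that do
so. In the other direction, we put two overlapping stars in most colors and cover
the remaining triples by small complete bipartite links.

\begin{theorem}\label{thm:bounds}
As $k\to\infty$,
\[
 \Bigl(\frac{11}6-o(1)\Bigr)k\le R_k\le(2+o(1))k.
\]
\end{theorem}

The same description of the color classes lets us enlarge an arbitrary valid
coloring with almost no loss.

\begin{theorem}\label{thm:limit}
The limit $c=\lim_{k\to\infty}R_k/k$ exists.
\end{theorem}

Hence $11/6\le c\le2$. We do not determine $c$, and we do not claim that either
endpoint is its value. The following example shows that the formula $k+5$ already
fails for a small number of colors. It is assembled from books on a matching,
which also occur in Gy\H ori's work on Berge triangles~\cite{Gy}.

\begin{example}
We have $R_7\ge13$. Take two disjoint sets of six vertices, and partition the
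pairs in each into five perfect matchings. A triple with two vertices in one set
and one in the other receives color $i$ if these two vertices form a pair of the
$i$th matching. Suppose that color $i$ contains a triangle. Two of its edges have
their matching pairs $P,P'$ in the same set, so they meet in the other set. The
third edge then meets both $P$ and $P'$, which no triple of color $i$ does. Two
further colors suffice inside both sets, since the triples of a six-element set
split into a star and a complete system on five vertices.
\end{example}

\section{The proof of Theorem~\ref{thm:degree}}\label{sec:degree}

Let $H$ be a triangle-free $3$-graph on a set $V$ of $n$ vertices. A
\emph{bridge} between $u$ and $v$ consists of two edges $upw$ and $wrv$ with
$u,p,w,r,v$ distinct. A pair is \emph{strong} if it has codegree at least two and
there is no bridge between its ends. It is \emph{heavy} if it has codegree at
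least four. A bridge has only three vertices besides its ends, so some edge
through a heavy pair would complete it to a triangle. Thus every heavy pair is
strong.

\begin{claim}\label{cl:strong}
Let $bu$ and $bv$ be distinct strong pairs.
\begin{enumerate}[label=(\roman*)]
\item If $uvw$ is an edge with $w\ne b$, then the edges containing $bu$ are
exactly $buv$ and $buw$.
\item If $buz$ and $bvz$ are edges, then $bz$ is strong.
\end{enumerate}
\end{claim}
\begin{claimproof}
An edge $bpu$ with $p\notin\{v,w\}$ would form a bridge between $b$ and $v$
together with $uwv$. Since $bu$ has codegree at least two, (i) follows.

For (ii), suppose that $bpw$, $wrz$ is a bridge between $b$ and $z$. Neither
$buz$ nor $bvz$ completes a triangle, so $u,v\in\{p,w,r\}$. The same two edges
form a bridge between $b$ and $r$, so $r\notin\{u,v\}$. By symmetry we may take
$w=u$ and $p=v$. Now $bvz$, $zru$ is a bridge between $b$ and $u$, a
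contradiction.
\end{claimproof}

An edge $buv$ is \emph{centered at $b$} if $bu$ and $bv$ are strong and $uv$ has
codegree one. We then call $uv$ a \emph{solid} pair with center $b$. Let $F_b$ be
the set of solid pairs with center $b$, and let $A_b$ be their union. A
\emph{book edge} is an edge $uvz$ whose only strong pair $uv$ is heavy. We call
$uv$ its \emph{spine} and draw the two \emph{arcs} $u\to z$ and $v\to z$. By
Claim~\ref{cl:strong}(ii), no arc is drawn twice. A pair with arcs in both
directions is \emph{double}. Solid pairs carry no arcs.

Call an edge \emph{clean} if it is centered or is a book edge. Every edge with a
heavy pair is clean. Indeed, if $bu$ is heavy and $bv$ is a second strong pair of
the edge $buv$, then Claim~\ref{cl:strong}(i) shows that $uv$ has codegree one.
An edge with no heavy pair shares a pair with at most six other edges. Among such
edges we can therefore choose at least one seventh so that any two meet in at most
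one vertex. By the theorem of Ruzsa and Szemer\'edi~\cite{RS}, a triangle-free
$3$-graph with this property has $o(n^2)$ edges. Hence
\begin{equation}\label{eq:clean}
 \text{all but $o(n^2)$ edges of $H$ are clean, uniformly in $H$.}
\end{equation}

Set $\beta(uv)=1$ if $uv$ is solid or double, and $\beta(uv)=1/2$ if it carries
exactly one arc. Set $\beta(uv)=0$ in all other cases, including $u=v$. The sum of
$\beta$ over unordered pairs is the number of clean edges. A pair with positive
$\beta$ is never strong.

\begin{claim}\label{cl:rules}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If two vertices $u,v\in A_b$ lie in a common edge, then $uv\in F_b$.
\item Let $uv\in F_b$, and suppose that $\beta(uw)$ and $\beta(vw)$ are positive.
Then either $uw,vw\in F_b$, or $uw$ and $vw$ have codegree one and lie in book
edges with a common spine $wp$. In the second case the only arcs on these two
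pairs are $w\to u$ and $w\to v$.
\item There is no directed cycle of length three.
\item If $uv$ is double and $\beta(uw)=1$, then $\beta(vw)=0$.
\end{enumerate}
\end{claim}
\begin{claimproof}
For (i), note that $bu$ and $bv$ are strong. Suppose that $uvw$ is an edge with
$w\ne b$. By Claim~\ref{cl:strong}(i), the edges through $bu$ are $buv$ and
$buw$. Neither is centered at $b$, because $uv$ and $uw$ also lie in $uvw$. This
contradicts $u\in A_b$. So $buv$ is the only edge containing $uv$, and it is
centered at $b$.

For (ii), we have $w\ne b$ since $bu$ is strong. Consider any
$w\notin\{b,u,v\}$ and any edges $uwp$ and $vwr$. As $uv$ has codegree one,
$p\ne v$ and $r\ne u$. If $p=b\ne r$, then $buw$, $wrv$ is a bridge between $b$
and $v$. Similarly $r=b\ne p$ is impossible. If $p,r,b$ are distinct, the two
edges form a triangle with $buv$. Thus $p=r$ for every choice of the edges, and
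both $uw$ and $vw$ have codegree one.

If $p=b$, then $bw$ is strong by Claim~\ref{cl:strong}(ii), so $uw,vw\in F_b$. If
$p\ne b$, the preceding paragraph applies with $p$ in place of $w$ and shows that
$up$ and $vp$ have codegree one. The edges $uwp$ and $vwp$ are clean because
$\beta(uw),\beta(vw)>0$, and $wp$ is the only pair in them that can be strong.
They are therefore book edges with spine $wp$.

For (iii), let a cycle $u\to v\to w\to u$ come from book edges $upv$, $vrw$ and
$wsu$ with spines $up$, $vr$ and $ws$. The pairs in $uvw$ are not strong, so
$p,r,s\notin\{u,v,w\}$. As $H$ is triangle-free, two of $p,r,s$ coincide. By
cyclic symmetry let $p=r$. Then $upv$ has two strong pairs, a contradiction.

For (iv), suppose that $\beta(vw)>0$. By (ii), a solid pair, a double pair and a
third pair of positive $\beta$ cannot span three vertices. So $uw$ is double and
$vw$ carries an arc. This arc lies in a directed cycle of length three, contrary
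to (iii).
\end{claimproof}

We record one consequence of Claim~\ref{cl:rules}(ii):
\begin{equation}\label{eq:arc}
 \text{if $uv$ is solid and $u\to w$, then $\beta(vw)=0$.}
\end{equation}
The Ramsey argument will need a weighted form of the theorem. For
$x\in[0,\infty)^V$ and $S\subseteq V$, write $x(S)=\sum_{v\in S}x_v$, and put
\[
 W=x(V),\qquad B(x)=\sum_{u,v}\beta(uv)x_ux_v,\qquad
 P_b(x)=\sum_{u,v:\,uv\in F_b}x_ux_v .
\]
Both sums run over ordered pairs.

\begin{claim}\label{cl:large}
If $P_b(x)\ge W^2/3$ for some $b$, then $2B(x)\le W^2+P_b(x)$.
\end{claim}
\begin{claimproof}
We may ignore vertices of weight zero. Put $A=A_b$, $Z=V\setminus A$,
$\alpha=x(A)$, $\zeta=x(Z)$ and $P=P_b(x)$. Define $\rho\ge0$ by
$\rho^2=\alpha^2-P$. Thus $\rho^2$ is the weight of the ordered pairs in
$A\times A$ that do not belong to $F_b$, the diagonal included. The hypothesis
gives $\alpha\ge\zeta$. Since
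$(\alpha+\zeta)^2-3\zeta(2\alpha-\zeta)=(\alpha-2\zeta)^2$, it also gives
$P\ge\zeta(2\alpha-\zeta)$. Therefore
\begin{equation}\label{eq:rho}
 \rho+\zeta\le\alpha .
\end{equation}

For $w\in Z$, let $N_w$ be the set of $u\in A$ with $\beta(uw)>0$. Let $L_w$
consist of those $u\in A$ for which $w\to u$ is the only arc on $uw$, and let
$J_w=N_w\setminus L_w$. Write $j_w=x(J_w)$, $\ell_w=x(L_w)$ and
$m_w=2j_w+\ell_w-\alpha$. Then
\[
 \sum_{u\in A}(2\beta(uw)-1)x_u\le m_w .
\]
By Claim~\ref{cl:rules}(ii), no pair in $J_w\times N_w$ belongs to $F_b$. Hence
$j_w^2+2j_w\ell_w\le\rho^2$, and \eqref{eq:rho} gives $\alpha-j_w\ge\zeta$.

We next show that inside $Z$ the double pairs are outweighed by the pairs with
$\beta=0$. For $w\in Z$, let $D(w)$ be the weight of the vertices of $Z$ forming a
double pair with $w$. Let $O(w)$ be the weight of the vertices $v\in Z$ with
$\beta(vw)=0$. If $ww'$ is a double pair in $Z$, then $O(w)\ge D(w')$ by
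Claim~\ref{cl:rules}(iv). Average over $w'$, sum over $w$, and use $y+1/y\ge2$ to
obtain
\[
 \sum_{w\in Z}x_wO(w)\ge\sum_{\substack{w,w'\in Z\\ww'\text{ double}}}
 x_wx_{w'}\frac{D(w')}{D(w)}\ge\sum_{w\in Z}x_wD(w).
\]
Let $\sigma(ww')$ be one for a solid pair and zero otherwise. We split
$2B(x)-W^2=\sum_{u,v}(2\beta(uv)-1)x_ux_v$ according to the partition $A\cup Z$.
By Claim~\ref{cl:rules}(i), the pairs in $A\times A$ contribute $P-\rho^2$. Thus
\begin{equation}\label{eq:split}
 2B(x)-W^2\le P-\rho^2+2\sum_{w\in Z}x_wm_w+\sum_{w,w'\in Z}\sigma(ww')x_wx_{w'}.
\end{equation}
If $\zeta=0$ we are done. Otherwise it suffices to prove that
\begin{equation}\label{eq:pair}
 \zeta(m_w+m_{w'})+\zeta^2\sigma(ww')\le\rho^2\qquad\text{for all }w,w'\in Z.
\end{equation}
Indeed, multiplying by $x_wx_{w'}/\zeta^2$ and summing bounds the last two terms
of \eqref{eq:split} by $\rho^2$.

Write $j,\ell$ for $j_w,\ell_w$ and $j',\ell'$ for $j_{w'},\ell_{w'}$. Put
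$t=\alpha-j$, so that $t\ge\zeta$ and $0\le\ell\le t$. We have
\[
 \rho^2-2\zeta m_w\ge j^2+2j\ell-2\zeta(j+\ell-t).
\]
The right side is affine in $\ell$. At $\ell=0$ it is at least $(j-\zeta)^2$, and
at $\ell=t$ it equals $j^2+2j(t-\zeta)$. So $2\zeta m_w\le\rho^2$ for every
$w\in Z$, which proves \eqref{eq:pair} when $\sigma(ww')=0$.

Now let $ww'$ be solid. By symmetry assume $j\ge j'$, and put
$\lambda=\ell+\ell'$. By \eqref{eq:arc}, the set $L_{w'}$ is disjoint from $N_w$.
It follows that $\lambda\le t$, and that the pairs between $J_{w'}$ and $L_{w'}$
are different from those inside $N_w$. Consequently
\[
 \rho^2\ge j^2+2j\ell+2j'\ell'\ge j^2+2j'\lambda .
\]
The difference between the right and left sides of \eqref{eq:pair} is thus at
least
\[
 g(j',\lambda)=j^2+2j'\lambda+\zeta(2t-2j'-\lambda-\zeta).
\]
This is affine in each variable on $[0,j]\times[0,t]$. At the corners,
\begin{align*}
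 g(0,0)&=j^2+\zeta(2t-\zeta),& g(0,t)&=j^2+\zeta(t-\zeta),\\
 g(j,0)&=(j-\zeta)^2+2\zeta(t-\zeta),& g(j,t)&=j^2+(2j+\zeta)(t-\zeta).
\end{align*}
All four values are nonnegative, so \eqref{eq:pair} holds.
\end{claimproof}

The remaining case reduces to Claim~\ref{cl:large} by optimizing the weights, as
in the argument of Motzkin and Straus~\cite{MS}.

\begin{claim}\label{cl:small}
If $P_b(x)\le W^2/3$ for every $b$, then $B(x)\le2W^2/3$.
\end{claim}
\begin{claimproof}
Suppose not. By homogeneity, the maximum of $B$ over the compact set of
weightings with $W=1$ and all $P_b\le1/3$ exceeds $2/3$. Let $x$ attain it. By
Claim~\ref{cl:large}, all the inequalities $P_b(x)\le1/3$ are strict. We can
therefore move a small weight in either direction between any two vertices of the
support $U$ of $x$. Maximality gives
\[
 d(u):=\sum_v\beta(uv)x_v=B(x)>2/3\qquad(u\in U).
\]

A double pair $uv$ has $d(u)+d(v)\le1$ by Claim~\ref{cl:rules}(iv), so $U$
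contains none. Hence, for each $u\in U$, the vertices forming a solid pair with
$u$ have weight greater than $1/3$. The vertices $v$ with $\beta(uv)=0$ have
weight less than $1/3$. By \eqref{eq:arc}, there is no arc inside $U$.

In the graph of solid pairs on $U$, every neighborhood thus has weight greater
than $2/3$, and any three vertices have a common neighbor. In particular the
graph is connected. If $uv$ and $uv'$ are solid pairs in $U$, take a common
neighbor $w$ of $u,v,v'$. By Claim~\ref{cl:rules}(ii), both pairs have the same
center as $uw$. So all solid pairs in $U$ have one center $b$, and
$P_b(x)=B(x)>2/3$, a contradiction.
\end{claimproof}

Take all weights equal to one. Then $P_b\le2\Delta$ for every $b$, and
$e(H)\le B/2+o(n^2)$ by \eqref{eq:clean}. Claims~\ref{cl:large}
and~\ref{cl:small} give the stated upper bound.

For sharpness, let $M_1,\ldots,M_t$ be disjoint pairs. Their \emph{ordered book
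system} consists of all triples $M_s\cup\{z\}$ with
$z\notin M_1\cup\cdots\cup M_s$. No edge of this system lies in a triangle, even
after we add triples avoiding all the pairs. To see this, take an edge of the
supposed triangle with least $s$. The other two edges cannot contain $M_s$, so
they avoid it. But an edge of a triangle has only one vertex outside the core.

Choose a vertex $b$ and a largest set $A\subseteq V\setminus\{b\}$ with
$\binom{|A|}2\le\Delta$. Take all triples consisting of $b$ and two vertices of
$A$. Add an ordered book system on $V\setminus\{b\}$ whose pairs cover all but at
most one vertex outside $A\cup\{b\}$. This $3$-graph is triangle-free, all
vertices except $b$ have degree $O(n)$, and its size is
\[
 \frac{|A|^2}2+\frac{n^2-|A|^2}4+O(n)=\frac{n^2}4+\frac\Delta2+O(n).
\]
This completes the proof of Theorem~\ref{thm:degree}.\qed

\section{The proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

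For the upper bound, fix $0<\varepsilon<1$ and take a valid $k$-coloring on a set
$V$ of $N=R_k-1$ vertices. Note that $N\to\infty$ with $k$. Write $B_i(x)$ and
$P_{i,b}(x)$ for the quantities of Section~\ref{sec:degree} in color $i$, and put
$\theta=\theta(x)=W^2/3$.

Define a map from $[\varepsilon,1]^V$ to itself by replacing each coordinate
$x_b$ with the point of $[\varepsilon,1]$ nearest to
$x_b+\theta(x)-\max_iP_{i,b}(x)$. This map is continuous, so it has a fixed point
$x$ by Brouwer's theorem. Evaluating everything at $x$, we have
\[
 \max_iP_{i,b}\le\theta\ \text{ if }x_b>\varepsilon,\qquad
 \max_iP_{i,b}\ge\theta\ \text{ if }x_b<1 .
\]
It follows that every vertex $b$ satisfies
\begin{equation}\label{eq:fixed}
 x_b\sum_iP_{i,b}+(1-x_b)\theta\le\sum_i\min\{P_{i,b},\theta\}
 +\varepsilon\sum_iP_{i,b}.
\end{equation}
Indeed, if $x_b>\varepsilon$ then each minimum equals $P_{i,b}$, and if also
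$x_b<1$ then $\theta\le\sum_iP_{i,b}$. If $x_b=\varepsilon$, one of the minima
equals $\theta$.

Give each triple twice the product of its three vertex weights. The total over
all triples is at least $(W^3-3W^2)/3=(W-3)\theta$. The edges of color $i$
centered at $b$ contribute $x_bP_{i,b}$. A book edge $uvz$ with spine $uv$
contributes at most $x_ux_z+x_vx_z$. So the book edges of color $i$ contribute at
most $B_i-\sum_bP_{i,b}$. By \eqref{eq:clean},
\[
 (W-3)\theta\le\sum_i\Bigl(\sum_bx_bP_{i,b}+B_i-\sum_bP_{i,b}\Bigr)+o(kN^2).
\]
Add $(N-W)\theta=\sum_b(1-x_b)\theta$ to both sides. Using \eqref{eq:fixed} and
$\sum_bP_{i,b}\le W^2=3\theta$, we get
\[
 (N-3)\theta\le\sum_i\Bigl(B_i-\sum_b\max\{P_{i,b}-\theta,0\}\Bigr)
 +3\varepsilon k\theta+o(kN^2).
\]
Each term of the sum over $i$ is at most $2\theta$. This is Claim~\ref{cl:small}
if all $P_{i,b}\le\theta$. If $P_{i,b}>\theta$ for some $b$, it follows from
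Claim~\ref{cl:large}, which gives $B_i\le2\theta+(P_{i,b}-\theta)/2$. Since
$\theta\ge\varepsilon^2N^2/3$, we conclude that $N\le(2+3\varepsilon+o(1))k$.
Letting $\varepsilon\downarrow0$ proves the upper bound.

For the lower bound, we cover the triples of a fixed set and then enlarge it. A
\emph{pattern} on $[q]$ is a graph $G$ on $[q]$ whose edges are partitioned into
nonempty induced subgraphs, called \emph{pieces}, so that every $3$-clique of $G$
lies in one piece. Each piece is assigned a \emph{center}, which is an element of
$[q]$ outside that piece. Different pieces may have the same center. The pattern
\emph{covers} the triple $buv$ if $uv$ is an edge of a piece with center $b$.

Let $M>2q^2$ and consider the vertex set $[q]\times\mathbb Z_M$. The vertex
$(v,j)$ \emph{lies over} $v$ and has \emph{index} $j$. Two distinct vertices are
\emph{close} if they lie over the same element or if their indices are at cyclic
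distance at most $q^2$.

\begin{claim}\label{cl:pattern}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The triples containing a close pair have a valid coloring with $2M+O_q(1)$
colors.
\item Given a pattern, the triples that contain no close pair and lie over a
covered triple have a valid coloring with $M$ colors.
\end{enumerate}
\end{claim}
\begin{claimproof}
The graph of close pairs has maximum degree $M+O_q(1)$, so by Vizing's theorem it
is a union of $M+O_q(1)$ matchings. Order the pairs of one matching. The ordered
book systems for this order and for its reverse together contain every triple
through one of these pairs. This proves (i).

For (ii), let the pieces be $G_1,\ldots,G_t$, with centers $b_1,\ldots,b_t$, where
$t\le q^2$. For $i\in\mathbb Z_M$, let $U_i$ be the set of vertices with index
outside $\{i+1,\ldots,i+t\}$. Let $H_i$ consist of all triples formed by a
\emph{center vertex} $(b_s,i+s)$ and two vertices of $U_i$ lying over an edge of
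$G_s$. Every triple in (ii) belongs to some $H_i$.

Suppose that $H_i$ contains a triangle. If its core is in $U_i$, it lies over a
$3$-clique of one piece, and all three edges contain the same center vertex.
Otherwise the core consists of a center vertex $(b_s,i+s)$ and two vertices of
$U_i$ lying over vertices of $G_s$. Since $G_s$ is induced, the edge through the
latter two contains $(b_s,i+s)$ as well. Both cases are impossible.
\end{claimproof}

\begin{claim}\label{cl:cover}
For every sufficiently large even $m$, the triples of $[11m]$ can be covered by
$6m+\lceil m^{3/4}\rceil$ patterns.
\end{claim}
\begin{claimproof}
Partition $[11m]$ into sets $X$ and $Y$ of sizes $8m$ and $3m$, and partition each
into \emph{couples} $\{b,b^*\}$. For any two couples in the same part, orient the
four pairs between them as a directed cycle of length four. Choose the directions
of these cycles uniformly and independently. Write $N^+(b)$ for the
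out-neighborhood of $b$. Then $N^+(b)$ and $N^+(b^*)$ partition the other vertices
in the part containing $\{b,b^*\}$.

Put $\mu=\lceil m^{3/4}\rceil$. We take the following graphs, making all random
choices independently.
\begin{enumerate}[label=(\alph*)]
\item For each of the $4m$ couples $\{b,b^*\}$ in $X$, take cliques on $N^+(b)$
and $N^+(b^*)$, and join both completely to $Y$. The pieces are the subgraphs on
$N^+(b)\cup Y$ and $N^+(b^*)\cup Y$, with centers $b$ and $b^*$.
\item For each of the $3m/2$ couples $\{b,b^*\}$ in $Y$, choose a set
$Q_b=Q_{b^*}\subseteq X$ by including each vertex with probability $5/6$. Form two
pieces as in (a), with $Q_b$ in place of $Y$. Add all edges between $Q_b$ and
$X\setminus Q_b$, and call these edges \emph{spare}.
\item Take $m/2+\mu$ complete bipartite graphs, each on a uniformly random
bipartition of $[11m]$. All their edges are spare.
\end{enumerate}
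A spare edge lies in no $3$-clique and in none of the pieces above. We obtain a
pattern if we delete some spare edges and make each of the others a piece, with
any center outside it. It is therefore enough to assign every uncovered triple to
one of its pairs so that no pair receives more triples than the number of graphs
in which it is spare.

Assign a triple $uu^*v$ containing a couple to the pair $uv$. Each pair receives
at most two such triples. Among the other triples, a transitive triple inside one
part is covered from its source, and a triple with two vertices in $X$ and one in
$Y$ is covered by (a). There remain the cyclic triples inside a part, and the
triples $buv$ with $b\in Y$, $u\in N^+(b)$ and $v\in X\setminus Q_b$. Assign each
cyclic triple to a uniformly random one of its pairs, and assign $buv$ to $uv$.

Fix two vertices $u,v$ in the same part but in different couples, and condition on
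the direction between them, say $v\in N^+(u)$. Every other couple in this part has
exactly one vertex in $N^+(v)$. It completes a cyclic triple with probability
$1/2$. Thus this couple supplies a triple to $uv$ with probability $1/6$,
independently of the other couples. Next fix $u\in Y$ and $v\in X$. Every couple
in $Y$ not containing $u$ has exactly one vertex $b$ with $u\in N^+(b)$. It too
supplies a triple to $uv$ with probability $1/6$, independently of the others.
Finally, a pair in $X$ is spare in a graph of type (b) with probability $5/18$,
and every pair is spare in a graph of type (c) with probability $1/2$.
Table~\ref{tab:loads} lists the resulting expectations.

\begin{table}[htbp]
\centering
\caption{Expected counts for a pair that is not a couple, up to $O(1)$.}
\label{tab:loads}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Pair & Triples received & Graphs in which it is spare\\
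\midrule
Inside $X$ & $2m/3$ & $5m/12+m/4+\mu/2$\\
Inside $Y$ & $m/4$ & $m/4+\mu/2$\\
Between $X$ and $Y$ & $m/4$ & $m/4+\mu/2$\\
\bottomrule
\end{tabular}
\end{table}

In each row the second expectation exceeds the first by $\mu/2$. Apart from the
triples containing a couple, every count is a sum of $O(m)$ independent
indicators. By Chernoff's bound and a union bound over the $O(m^2)$ pairs, all
counts are within $m^{2/3}$ of their means with positive probability. Such an
outcome gives the required assignment for large $m$.
\end{claimproof}

With $q=11m$, Claims~\ref{cl:pattern} and~\ref{cl:cover} give
$f(qM)\le(6m+\lceil m^{3/4}\rceil+2)M+O_q(1)$. Since $f$ is nondecreasing, letting
$M\to\infty$ and then $m\to\infty$ shows that $\limsup f(N)/N\le6/11$. This is the
lower bound in Theorem~\ref{thm:bounds}.\qed

\section{The proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Let $\kappa=\liminf f(N)/N$, which is positive by Theorem~\ref{thm:bounds}. It
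suffices to show that $\limsup f(N)/N\le\kappa$, for then $R_k/k\to1/\kappa$. Fix
$0<\delta<1$ and choose a large $q$ with $f(q)\le(\kappa+\delta)q$. Take a valid
coloring of the triples of $[q]$ with $f(q)$ colors. Let $\mathcal E$ be the set of
triples that are not clean in their own color class. By \eqref{eq:clean}, we may
assume that $|\mathcal E|\le\delta^3q^3$.

\begin{claim}\label{cl:leftover}
For large $q$, the triples of $\mathcal E$ can be covered by at most $8\delta q+1$
patterns.
\end{claim}
\begin{claimproof}
At most $3\delta q$ vertices lie in more than $\delta^2q^2$ triples of
$\mathcal E$. Cover all triples through such a vertex by one pattern, whose only
piece is the complete graph on the other vertices. Call a pair \emph{crowded} if it
lies in more than $\delta q$ of the remaining triples. Each vertex lies in at most
$2\delta q$ crowded pairs.

Assign each remaining triple to one of its pairs, choosing a pair that is not
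crowded whenever possible. A crowded pair only receives triples all of whose pairs
are crowded. So every pair receives at most $2\delta q$ triples. By Chernoff's
bound, some $\lceil5\delta q\rceil$ bipartitions of $[q]$ separate every pair at
least $2\delta q$ times. Use the corresponding complete bipartite graphs as in the
proof of Claim~\ref{cl:cover}.
\end{claimproof}

Let $M>2q^2$ be odd, and work again on $[q]\times\mathbb Z_M$. Call a triple
\emph{generic} if it has no close pair and no index in it is the average of the
other two in $\mathbb Z_M$. For a color class $H$ on $[q]$ and $i\in\mathbb Z_M$,
let $H^i$ consist of the generic triples of the following two forms:
\begin{align*}
 &\{(b,i),(u,j),(v,l)\},&&\text{where $buv$ is centered at $b$ in $H$,}\\
 &\{(u,j),(v,2i-j),(z,l)\},&&\text{where $uvz$ is a book edge of $H$ with spine $uv$.}
\end{align*}
Every generic triple over a clean edge of $H$ belongs to some $H^i$. A vertex of
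index $i$ can occur in an edge of $H^i$ only as the vertex $(b,i)$ in the first
form. In the second form, either vertex over the spine determines the other. In
particular:
\begin{equation}\label{eq:share}
\parbox{0.85\textwidth}{two edges of $H^i$ over book edges with the same spine
share both vertices over the spine if they share one of them.}
\end{equation}

\begin{claim}\label{cl:lift}
Each $H^i$ is triangle-free.
\end{claim}
\begin{claimproof}
Suppose that $H^i$ contains a triangle. Its core vertices lie over three distinct
vertices of $H$. If one of them is $(b,i)$, the other two lie over vertices of
$A_b$. By Claim~\ref{cl:rules}(i), the edge through these two contains $(b,i)$,
which is impossible.

So no core vertex has index $i$. Each side then lies over a solid pair, over a
pair carrying an arc of its own edge, or over the spine of its own edge. At most
one side is of the last kind. Otherwise two core vertices would have the same
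index, and no generic triple would contain both. Let the core lie over $u,v,w$.

Suppose first that the side over $uv$ is of the last kind. Then $uv$ is heavy,
while $uw$ and $vw$ are not strong. Let the other two edges lie over $uwp$ and
$vwr$. If $p=v$ or $r=u$, then $uvw$ is a book edge with spine $uv$, and
\eqref{eq:share} gives a contradiction. As there is no bridge between $u$ and $v$,
it follows that $p=r$. Choose an edge $uvs$ of $H$ with $s\notin\{w,p\}$. Then
$usv$, $vwp$ is a bridge between $u$ and $p$, so $up$ is not strong. Likewise $vp$
is not strong. Hence $uwp$ and $vwp$ are book edges with spine $wp$, contrary to
\eqref{eq:share}.

We may now assume that all three pairs in $uvw$ have positive $\beta$. If one of
them is solid with center $b$, apply Claim~\ref{cl:rules}(ii). Either all three
edges contain $(b,i)$, or two of them contradict \eqref{eq:share}.

Finally, suppose that each of the three edges lies over a book edge and supplies
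an arc on its side. By Claim~\ref{cl:rules}(iii), two of these arcs leave the same
vertex, say $w$. Let the book edges be $wpu$, $wrv$ and $uvs$, where the first two
have spines $wp$ and $wr$. The triple $uvw$ has no strong pair, so
$p,r,s\notin\{u,v,w\}$. By \eqref{eq:share}, $p\ne r$. Since $H$ is triangle-free,
$s\in\{p,r\}$, and by symmetry we may take $s=p$. Then $wrv$, $vup$ is a bridge
between $w$ and $p$, although $wp$ is strong.
\end{claimproof}

It remains to color the triples in which one index is the average of the other
two. Any pair lies in at most $3q$ of them, so each of them lies in $O_q(M)$
triangles formed by such triples. Color them uniformly and independently with $K$
colors. A given triangle is monochromatic with probability $K^{-2}$, and it shares
an edge with $O_q(M)$ other triangles. The local lemma of Erd\H os and
Lov\'asz~\cite{EL} avoids all bad events of probability at most $p$, each
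independent of all but $d$ others, when $4pd\le1$. It therefore gives a valid
coloring with $K=O_q(\sqrt M)$.

Use separate colors for these triples, for the triples containing a close pair,
for the patterns of Claim~\ref{cl:leftover}, and for the systems $H^i$. By
Claims~\ref{cl:pattern} and~\ref{cl:lift},
\[
 f(qM)\le\bigl(f(q)+8\delta q+3\bigr)M+O_q(\sqrt M).
\]
Letting $M\to\infty$ through the odd integers and using monotonicity gives
$\limsup f(N)/N\le\kappa+9\delta+3/q$. Since $q$ may be arbitrarily large and
$\delta$ arbitrarily small, Theorem~\ref{thm:limit} follows.\qed

\end{document}
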